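# Universal Amplitude Combinations for the Span of Self-Avoiding Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the limiting distribution of the span, or caliper size, of planar self-avoiding polygons in terms of a Painlevé III function. It supplies an exact, lattice-independent amplitude combination for every moment of the span. In particular, the amplitudes $B$ of the number of polygons and $W$ of their mean span satisfy $BW^2/\sigma a_0=3\sqrt\pi/[4\Gamma(\frac14)^2]$, which also fixes the mean perimeter of the convex hull. Infinitely many further moments are given in closed form. The derivation assumes the usual description of the continuum limit by an integrable field theory.

## 1. Introduction.

This paper concerns the amplitudes which describe the linear size of a long self-avoiding polygon in the plane. Cardy and Guttmann [1], correcting and extending [2], found one exact relation of this kind, for the mean-square radius of gyration. We find the whole limiting distribution of another measure of size, and hence a relation for each of its moments.

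We shall need (i) the number $p_n$ of $n$-step polygons per site; (ii) their mean-square radius of gyration $\langle R^2\rangle_n$; and (iii) the moments of their span $w$, which is the length of the projection of the polygon on a fixed direction. The amplitudes are defined by

$$
\begin{aligned}
p_n&=B\mu^n n^{-5/2}[1+o(1)],\\
\langle R^2\rangle_n&=Dn^{3/2}[1+o(1)],\\
\langle w^s\rangle_n&=W^{(s)}n^{3s/4}[1+o(1)],
\end{aligned}\tag{1}
$$

with $W=W^{(1)}$. Here $n$ runs through the multiples of an integer $\sigma$ which depends on the lattice. With $a_0$ the area per site and $\beta=B/\sigma a_0$, the result of [1] for unoriented lattices is

$$
\beta D=\frac{5}{32\pi^2}.\tag{2}
$$

Later progress has been mainly on the area. Cardy [3] showed that its mean is $4\pi/5$ times $\langle R^2\rangle_n$. Its limit law was conjectured by Richard, Guttmann and Jensen [4] and supported by a field-theoretic argument in [5]. For linear dimensions there are form-factor approximations [6], enumerations of the span [7], and scaling predictions for polygons in strips [8], but, as far as we know, no exact distribution. The conformal arguments of [1,3] cannot supply one, since they reach only averages with the dimension of an area.

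The work closest to ours is that of Fendley and Saleur [9] and Al. Zamolodchikov [10], who expressed the weight of a loop on a cylinder through the solution of the Painlevé III equation

$$
\Big(\frac{d^2}{dr^2}+\frac1r\frac d{dr}\Big)\ln\eta=\tfrac14(\eta^2-\eta^{-2}),\qquad 1-\eta\sim\frac{K_0(r)}{\pi}\quad(r\to\infty).\tag{3}
$$

A polygon can wrap round a cylinder, so their functions do not measure its span. We solve instead the problem of a polygon between two walls. The outcome is that the limit $Z$ of $(64\sqrt\pi\beta/3)^{1/2}\,w/n^{3/4}$ has the same law on every lattice, determined by

$$
\Big\langle Z^2e^{-(r/Z)^{4/3}}\Big\rangle=4\sqrt\pi\,r^3\frac{d^2}{dr^2}\Big[\frac5{18r}+\eta(r)+\frac1{2r}\int_0^r u\,\eta(u)^2\,du\Big].\tag{4}
$$

Its first moment gives the counterpart of (2),

$$
\frac{BW^2}{\sigma a_0}=\frac{3\sqrt\pi}{4\,\Gamma(\frac14)^2}=0.10113\ldots\tag{5}
$$

Like (2), these results are not rigorous theorems about lattice polygons. The size exponent $3/4$ has recently been proved on the honeycomb lattice [11], but those estimates do not determine amplitudes. We use two standard assumptions, labelled (I) and (II) below, and calculate from them without approximation.

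Section 2 relates the span to the free energy of a strip, which is evaluated in section 3. The amplitudes are extracted in sections 4 and 5, and tested in section 6.

## 2. Polygons in a strip.

Place the $O(N)$ loop model, with fugacity $x$ per step, on a long strip of width $\ell$ with free boundaries. Let $\mathcal E(\ell)$ be its free energy per unit length. The term of first order in $N$ counts single polygons, and a polygon of span $w$ can be moved across the strip through a distance $(\ell-w)_+$. Hence, up to a microscopic shift of $\ell$,

$$
\Phi(\ell)\equiv-\lim_{N\to0}\frac{\mathcal E(\ell)}N=\frac1{a_0}\sum_np_nx^n\big\langle(\ell-w)_+\big\rangle_n .
$$

Two derivatives in $\ell$ remove the non-universal bulk and surface terms and select the polygons of span $\ell$.

Our first assumption is that of [1], extended to include a boundary.

**(I)** The variable $w/n^{3/4}$ converges, with its moments, to a positive random variable $X$ whose law does not depend on the direction chosen. For $x=\mu^{-1}e^{-t}$ and $t\to0^+$, the scaling part of $\mathcal E$ is the ground-state energy of the $O(N)$ field theory. This is the conformal theory with $c=1-6/m(m+1)$, where $N=2\cos(\pi/m)$, made massive by the operator $\phi_{1,3}$. A free boundary is the conformal boundary condition $(1,1)$ [12]. At $N=0$ the mass is $M=M_0t^{3/4}$.

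Replacing the sum over multiples of $\sigma$ by an integral, we have

$$
\Phi''(\ell)=\beta\int_0^\infty\frac{dn}{n^{5/2}}\,e^{-tn}\big\langle\delta(\ell-n^{3/4}X)\big\rangle
=\frac{4\beta}{3\ell^3}\Big\langle X^2e^{-t(\ell/X)^{4/3}}\Big\rangle .\tag{6}
$$

Thus $\Phi''$ is a Laplace transform which determines the law of $X$.

To compute $\mathcal E$ we use the integrable regularisation of the field theory. This is the open six-vertex chain with quantum-group symmetry [13], having an even number $L$ of sites with alternating inhomogeneities $\pm\Theta$ [14]. Write

$$
\operatorname{sh}\theta=\sinh\frac\theta{m+1},\qquad z=\cosh\frac{2\theta}{m+1},\qquad
\varphi(\theta)=\operatorname{sh}(2\theta)\,\big[\operatorname{sh}(\theta-\Theta)\operatorname{sh}(\theta+\Theta)\big]^L .
$$

Each superscript $\pm$ will denote a shift of $\theta$ by $\pm i\pi/2$. The transfer-matrix eigenvalue $T$, including a conventional factor $\operatorname{sh}2\theta$, obeys Baxter's equation

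$$
TQ=\varphi^+Q^{--}+\varphi^-Q^{++}.\tag{7}
$$

In the ground state $Q$ is a polynomial in $z$ of degree $L/2$. Its zeros are at distinct real points $\pm\theta_k$, with $\theta_k>0$, which vary continuously with $m$.

There is a second polynomial $P$, of degree at most $L/2+1$ and also continuous in $m$, such that [15]

$$
P^+Q^--P^-Q^+=\varphi .\tag{8}
$$

To see this, regard the left side as a linear map from polynomials $P$ to the space of functions $\operatorname{sh}2\theta$ times a polynomial of degree at most $L$. That space has dimension $L+1$. If $P$ is in the kernel, $P/Q$ has period $i\pi$. As the zeros of $Q$ are real, $P/Q$ can then have no poles, and is constant. So the rank is $L/2+1$. Every function $f$ in the image satisfies the $L/2$ independent conditions $f^+Q^{--}+f^-Q^{++}=0$ at the $\theta_k$, and these therefore characterise the image. By (7), $\varphi$ satisfies them. Continuity follows because the rank is constant.

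From (7) and (8), $T=P^{++}Q^{--}-P^{--}Q^{++}$, and $P$ also solves (7). Multiplying out gives the fusion relation

$$
T^+T^-=\varphi^{++}\varphi^{--}(1+Y),\qquad
Y=\frac{\varphi\,\big(P^{+++}Q^{---}-P^{---}Q^{+++}\big)}{\varphi^{++}\varphi^{--}} .\tag{9}
$$

Solving (9) for $\ln T$ by Fourier transformation leads in the usual way to the energy formula of the boundary thermodynamic Bethe ansatz [16,17]. This is our second assumption.

**(II)** Let $L,\Theta\to\infty$ with $4Le^{-\Theta}=r\equiv2M\ell$, and take the limit of the ground-state $Y(\theta)$ at fixed $\theta$. Then

$$
\mathcal E(\ell)=-\frac M{4\pi}\int_{-\infty}^\infty\cosh\theta\,\ln\big(1+Y(\theta)\big)\,d\theta+(\text{terms linear in }\ell\text{ or constant}),\tag{10}
$$

and this limit commutes with the expansion to first order in $N$.

## 3. The strip free energy.

The plan is as follows. At $N=0$ the function $Y$ vanishes, and its first-order term is a Wronskian of $P$ and $Q$. These two functions solve a linear integral equation, and the Wronskian turns out to be the diagonal of its resolvent. The integral (10) is then the derivative of a Fredholm determinant. The idea of using both solutions of Baxter's equation to differentiate at $m=2$ comes from work on finite spin chains and percolation [18].

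All the functions in (7) and (8) have period $i\pi(m+1)$. Put $m=2+\delta$, so that $N=\pi\delta/2+O(\delta^2)$, and let $v=\theta+3\pi i/2$. Then $Q^{---}=Q(v+i\pi\delta)$, and similarly for $P$, whence

$$
P^{+++}Q^{---}-P^{---}Q^{+++}=-2iN\,(P'Q-PQ')(v)+o(N).
$$

We may now set $m=2$. Periodicity and (8) give $T(\theta)=-\varphi(v)$. For any linear combination $G$ of $P$ and $Q$, define the odd function $g(\theta)=\varphi(\theta)G(v)$. Equation (7), evaluated at $v$, becomes

$$
g(\theta+i\pi)+g(\theta)+g(\theta-i\pi)=0 .\tag{11}
$$

Let $y=\cosh\theta$ and $y_0=\cosh\Theta$. By (8) and the triple-angle formula,

$$
g_P\,g_Q^{++}-g_Q\,g_P^{++}=-\varphi\,\varphi^{++}\varphi^{--}=\text{const}\times\sinh2\theta\,(y_0^2-y^2)^L,\tag{12}
$$

with a non-zero constant. Consequently

$$
Y_1\equiv\lim_{N\to0}\frac YN=2i\,\frac{g_P'g_Q-g_Pg_Q'}{g_P\,g_Q^{++}-g_Q\,g_P^{++}} .\tag{13}
$$

This expression is unchanged by a change of basis in the two-dimensional space of functions $g$.

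Each $g$ is odd and vanishes to order $L$ at $\pm\Theta$. In the strip $|\operatorname{Im}\theta|\le\pi$ we may therefore write

$$
g(\theta)=(y_0-y)^L\sinh(\theta/2)\,\chi(y),
$$

where $\chi$ is analytic in the plane cut along $(-\infty,-1]$ and bounded near $-1$. Counting degrees gives $g=O(|y|^{L+4/3})$, so $\chi=O(|y|^{5/6})$ at infinity. For $y>1$, equation (11) reads

$$
\chi(-y+i0)-\chi(-y-i0)=2\pi i\,\rho_L(y)\chi(y),\qquad
\rho_L(y)=\frac1{2\pi}\sqrt{\frac{y-1}{y+1}}\,\Big(\frac{y_0-y}{y_0+y}\Big)^L .
$$

Cauchy's formula, with two subtractions, now gives

$$
\chi(y)=\chi(0)+y\chi'(0)-y^2\int_1^\infty\frac{\rho_L(y')\,\chi(y')}{y'^2\,(y+y')}\,dy' .\tag{14}
$$

Next let $\Delta=\chi_P'\chi_Q-\chi_P\chi_Q'$. According to (12), the combination $\chi_P(y)\chi_Q(-y)-\chi_Q(y)\chi_P(-y)$ is a non-zero multiple of $y$. Differentiating at $y=0$ fixes the multiple:

$$
\chi_P(y)\chi_Q(-y)-\chi_Q(y)\chi_P(-y)=2\Delta(0)\,y .\tag{15}
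$$

Substitution in (13) yields

$$
Y_1=\Big(\frac{y_0-y}{y_0+y}\Big)^L\,\frac{y-1}y\,\frac{\Delta(y)}{\Delta(0)} .\tag{16}
$$

The continuum limit of these equations is easily controlled. We have $0\le\rho_L\le1/2\pi$ and $\int_0^\infty y'^{-1/2}(y+y')^{-1}dy'=\pi y^{-1/2}$. So the integral operator in (14) has norm at most $\frac12$ with respect to $\sup_{y\ge1}y^{-3/2}|\chi(y)|$, uniformly in $L$.

We may thus label the solutions by $\chi(0)$ and $\chi'(0)$, and obtain them by iteration. By dominated convergence, they and their derivatives tend to the solutions of (14) with $\rho_L$ replaced by

$$
\rho(y)=\frac1{2\pi}\sqrt{\frac{y-1}{y+1}}\;e^{-ry}.
$$

Since $\rho$ decays exponentially, the subtractions can now be absorbed in the linear term. A basis of the limiting solutions is

$$
\chi_0=(1+H)^{-1}1,\qquad\chi_1=(1+H)^{-1}y,\qquad
(Hf)(y)=\int_1^\infty\frac{f(y')}{y+y'}\,\rho(y')\,dy' .\tag{17}
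$$

Here $H$ is a positive trace-class operator on $L^2(\rho\,dy)$. Take $\chi_P=\chi_1$ and $\chi_Q=\chi_0$. Letting $y\to i\infty$ in (15) shows that $\Delta(0)=1$. Inserting (16) in (10), and omitting the bulk and surface terms, we find

$$
\Phi=M\int_1^\infty\Delta(y)\,\rho(y)\,dy .
$$

The commutator $[y^2,H]$ has kernel $y-y'$. Hence $\mathcal R=H(1+H)^{-1}$ has kernel

$$
\mathcal R(y,y')=\frac{\chi_1(y)\chi_0(y')-\chi_0(y)\chi_1(y')}{y^2-y'^2},\qquad\mathcal R(y,y)=\frac{\Delta(y)}{2y}.
$$

On the other hand $\partial_r\ln\det(1+H)=-\int y\,\mathcal R(y,y)\rho(y)\,dy$. We therefore arrive at

$$
\Phi=\frac M2\,h(2M\ell),\qquad h(r)=-4\frac d{dr}\ln\det(1+H).\tag{18}
$$

It remains to evaluate the determinant. The kernel which occurs for the cylinder [10] acts on $L^2(\mathbb R,d\theta)$, has norm at most $\frac12$, and is

$$
\mathcal K(\theta,\theta')=\frac{e^{-r(\cosh\theta+\cosh\theta')/2}}{4\pi\cosh\frac12(\theta-\theta')} .
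$$

The identity

$$
\frac1{\cosh\frac12(\theta-\theta')}-\frac1{\cosh\frac12(\theta+\theta')}=\frac{4\sinh\frac12\theta\,\sinh\frac12\theta'}{y+y'}
$$

shows that $H$ is equivalent to the restriction of $\mathcal K$ to *odd* functions. The algebra which follows is of a familiar kind [19,20], and is short enough to give in full.

Set $e_\pm=(2\pi)^{-1/2}\exp(\pm\frac12\theta-\frac12r\cosh\theta)$ and $I_\pm=\langle e_+,(1+\mathcal K)^{-1}e_\pm\rangle$. Then

$$
e^{\pm\theta}\mathcal K+\mathcal Ke^{\pm\theta}=e_\pm\otimes e_\pm,\qquad
\partial_r\mathcal K=-\tfrac14(e_+\otimes e_++e_-\otimes e_-).\tag{19}
$$

On odd functions the second expression reduces to $-\frac18(e_+-e_-)\otimes(e_+-e_-)$. Using the symmetry $\theta\to-\theta$, we obtain

$$
h=I_+-I_-,\qquad I_+=-2\,\partial_r\ln\det(1+\mathcal K).\tag{20}
$$

The first relation in (19) gives $e^\theta(1-\mathcal K)e^{-\theta}=1+\mathcal K-e_+\otimes e_-$. Conjugation by $e^\theta$ leaves each term of the Fredholm series unaltered, so

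$$
1-I_-=\frac{\det(1-\mathcal K)}{\det(1+\mathcal K)}\equiv\eta .\tag{21}
$$

To find $I_+$, replace $r\cosh\theta$ by $\xi e^\theta+\bar\xi e^{-\theta}$. A shift of $\theta$ shows that the determinants depend only on $r=2(\xi\bar\xi)^{1/2}$. We have $\partial_\xi\ln\det(1+\mathcal K)=-\frac12I_+$. Also $\partial_{\bar\xi}e_+=-\frac12e_-$ and $\partial_{\bar\xi}\mathcal K=-\frac12e_-\otimes e_-$, so that $\partial_{\bar\xi}I_+=-I_-+\frac12I_-^2$. The same steps apply to $-\mathcal K$, with $\eta$ inverted. Therefore

$$
(\partial_r^2+r^{-1}\partial_r)\ln\det(1\pm\mathcal K)=\tfrac14(1-\eta^{\pm2}).\tag{22}
$$

Subtracting these two equations gives (3), whose boundary condition follows from $\operatorname{Tr}\mathcal K=K_0(r)/2\pi$.

The upper equation in (22) says that $(rI_+)'=-\frac12r(1-\eta^2)$. Its solution decaying at infinity is

$$
I_+=\frac{\eta'}\eta-\frac r2\Big[\frac{\eta'^2}{\eta^2}-\tfrac14(\eta-\eta^{-1})^2\Big],\tag{23}
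$$

as one verifies using (3).

The connection formula of McCoy, Tracy and Wu [19], quoted for this solution in [10], states that $\eta\sim\omega r^{1/3}$ as $r\to0$, where

$$
\omega=\frac{\Gamma(\frac13)}{2\Gamma(\frac23)}=0.989182\ldots
$$

The corrections form a power series in $r^{4/3}$, fixed recursively by (3):

$$
\eta=\omega r^{1/3}\Big[1-\frac9{64\omega^2}r^{4/3}+\frac{9\omega^2}{256}r^{8/3}+\cdots\Big].
$$

By (23), $rI_+\to\frac13-\frac1{18}=\frac5{18}$. Integrating the equation for $rI_+$ from zero, and using (20) and (21), we conclude that

$$
h(r)=\frac5{18r}-1-\frac r4+\eta(r)+\frac1{2r}\int_0^ru\,\eta(u)^2\,du .\tag{24}
$$

## 4. The combination $BW^2$.

Equation (24) has the expansion

$$
h(r)=-1-\frac r4+\sum_{k\ge0}h_k\,r^{4k/3-1},\tag{25}
$$

$$
h_0=\frac5{18},\qquad h_1=\omega,\qquad h_2=\frac{3(4\omega^3-3)}{64\omega},\qquad h_3=-\frac{9(1-\omega^3)}{256}.
$$

The two terms outside the sum do not contribute to $h''$. They are nevertheless fixed by the decay of $h$ at infinity, and they determine the normalisation and the mean span.

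Put $Z=2M_0X$. Comparison of (6) with (18) gives

$$
\Big\langle Z^2e^{-(r/Z)^{4/3}}\Big\rangle=\lambda\,r^3h''(r),\qquad\lambda=\frac{3M_0^2}{4\beta}.\tag{26}
$$

Multiply by $r^{s-3}$ with $s>2$, integrate over $r$, and integrate twice by parts on the right. The result is

$$
\tfrac34\,\Gamma\big(\tfrac34s-\tfrac32\big)\langle Z^s\rangle=\lambda\,s(s-1)\int_0^\infty r^{s-2}h(r)\,dr .\tag{27}
$$

The positive moments of $Z$ are thus finite. So are the negative ones, because the right side of (26) is a power series in $r^{4/3}$. Hence $\langle Z^s\rangle$ is entire, and (27) continues to all $s$.

A term $r^p$ in (25) produces a pole $1/(s-1+p)$ in the integral. The poles due to $-r/4$ and $-1$ lie at $s=0$ and $s=1$, where they cancel the zeros of $s(s-1)$.

At $s=0$ we obtain $\frac34\Gamma(-\frac32)=\lambda/4$, that is,

$$
\lambda=4\sqrt\pi,\qquad M_0^2=\frac{16\sqrt\pi}3\,\beta .\tag{28}
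$$

With (24) and (26), this establishes (4).

At $s=1$ we obtain $\frac34\Gamma(-\frac34)\langle Z\rangle=-\lambda$, so that $\langle Z\rangle=4\sqrt\pi/\Gamma(\frac14)$. Since $W=\langle Z\rangle/2M_0$, it follows that

$$
\beta W^2=\frac{3\sqrt\pi}{4\,\Gamma(\frac14)^2},
$$

which is (5). Eliminating $B$ with the help of (2) leaves a ratio free of lattice factors:

$$
\frac{W^2}D=\frac{24\,\pi^{5/2}}{5\,\Gamma(\frac14)^2}=6.3878\ldots\tag{29}
$$

By Cauchy's formula, the perimeter of the convex hull is $\pi$ times the span averaged over directions. Its mean is therefore asymptotic to $\pi Wn^{3/4}$, or $7.940\,\langle R^2\rangle_n^{1/2}$.

Physically, (5) expresses a surface free energy in terms of the bulk free energy. Surface energies of the sine-Gordon model have long been known [16,21], but we have not seen them related to the size of polygons.

On an oriented lattice the field theory is the real $O(2N)$ model [1]. All our formulae then hold with $\beta=B/2\sigma a_0$. The right side of (5) is doubled, while (29) and the law of $Z$ are unchanged.

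## 5. Other span amplitudes.

For every real $s$, (28) gives the universal combination

$$
\beta^{s/2}\,W^{(s)}=\Big(\frac3{64\sqrt\pi}\Big)^{s/2}\langle Z^s\rangle ,\tag{30}
$$

where $\langle Z^s\rangle$ is given by (27). In general this is an integral of the Painlevé function. However, comparing powers of $r^{4/3}$ in (26) evaluates an infinite sequence of moments:

$$
\langle Z^{2-4k/3}\rangle=\frac{4\sqrt\pi}9\,(-1)^k\,k!\,(4k-3)(4k-6)\,h_k,\qquad k=0,1,2,\ldots\tag{31}
$$

Each $h_k$ is a rational Laurent polynomial in $\omega$. The first few cases appear in Table I.

The case $k=0$ gives $\beta W^{(2)}=5/48$. This one value also follows from conformal invariance alone. Combining it with (5), we find

$$
\lim_{n\to\infty}\frac{\langle w^2\rangle_n}{\langle w\rangle_n^2}=\frac{5\,\Gamma(\frac14)^2}{36\sqrt\pi}=1.03004\ldots\tag{32}
$$

The standard deviation of the span is thus about $17\%$ of its mean.

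Finally, for large $r$ the determinant in (18) is dominated by its first trace, and $h\sim[K_1(r)-K_0(r)]/\pi$. The logarithm of (26) is then asymptotic to $-r$. De Bruijn's Tauberian theorem [22], applied to the Laplace transform in the variable $Z^{-4/3}$, gives

$$
\ln\operatorname{Prob}(Z>\zeta)\sim-\tfrac{27}{256}\,\zeta^4\qquad(\zeta\to\infty).
$$

## 6. Checks and numerical values.

No parameter has been adjusted in obtaining (24), so it can be tested against results found by other means.

First, the leading term of (18) for small $\ell$ is $5/72\ell$. Conformal invariance [23] requires $\pi c'(0)/24\ell$. The two agree for $c'(0)=5/3\pi$, the value on which (2) rests.

Second, (28) was obtained by normalising a probability distribution. It makes the singular part of $a_0^{-1}\sum p_nx^n$ equal to $\beta\,\Gamma(-\frac32)t^{3/2}=M^2/4$. This is the known bulk free energy [10].

Third, the term $h_1$ can be found by perturbation theory. Normalise the energy operator to have two-point function $|\mathbf r|^{-4/3}$. Its coupling $\tau$ is related to the mass by the formula of [24]. Its expectation at distance $d$ from a wall is $A(2d)^{-2/3}$, with $A^2=\sin\frac{3\pi}{m+1}\big/\sin\frac\pi{m+1}$ [25]. To first order in $N$,

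$$
\tau^2=\frac{3NM^{8/3}}{2^{16/3}\pi^{1/3}\omega},\qquad A^2=\frac{4N}{3\sqrt3}.
$$

Mapping the half-plane to the strip, the first-order change in $\Phi$ has magnitude

$$
\frac{|\tau A|}N\int_0^\ell\Big(\frac{2\ell}\pi\sin\frac{\pi u}\ell\Big)^{-2/3}du=2^{-2/3}\,\omega\,M^{4/3}\ell^{1/3}.
$$

This is exactly $\frac12Mh_1(2M\ell)^{1/3}$. It tests the treatment of the boundary away from the critical point.

Fourth, $\langle Z^s\rangle^{1/s}$ must increase with $s$. The last column of Table I does so, and is very nearly linear in $s$. The test is a sensitive one, since the entry for $s=-2$ depends on the small difference $1-\omega^3$.

Table II gives the values of $W$ implied by (5) and the estimates of $B$ in [1]. These are predictions: we have carried out no enumerations or simulations. The caliper series of [7] should allow a direct comparison, provided that an additive correction to the span, of the order of the lattice spacing, is included in the fit.

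## Tables

**Table I.** Exact moments of the scaled span, with $\omega=\Gamma(\frac13)/[2\Gamma(\frac23)]$.

| $s$ | $\langle Z^s\rangle$ | $(W^{(s)})^{1/s}/W$ |
|---|---|---|
| $2$ | $20\sqrt\pi/9$ | 1.0149 |
| $1$ | $4\sqrt\pi/\Gamma(\frac14)$ | 1 |
| $2/3$ | $8\sqrt\pi\,\omega/9$ | 0.9949 |
| $-2/3$ | $5\sqrt\pi\,(4\omega^3-3)/(12\omega)$ | 0.9742 |
| $-2$ | $81\sqrt\pi\,(1-\omega^3)/16$ | 0.9528 |

**Table II.** Predicted amplitudes of the mean span and of the mean perimeter of the convex hull, for unit step length.

| | Honeycomb | Square | Triangular |
|---|---|---|---|
| $B$ (from [1]) | 0.6358 | 0.5623 | 0.2640 |
| $\sigma a_0$ | $3\sqrt3/2$ | 2 | $\sqrt3/2$ |
| $W$ | 0.643 | 0.600 | 0.576 |
| $\pi W$ | 2.02 | 1.88 | 1.81 |
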